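\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sublemma}{}[thm]
\newcommand{\del}{\backslash}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{Strongly fractal classes of matroids of branch-width three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A minor-closed class of matroids is strongly fractal if its
  $n$-element members are vanishingly few compared with its
  $n$-element excluded minors.  We prove that, over every infinite
  field, the matroids of matrices with at most two nonzero entries per
  column form such a class, as do those among them of branch-width at
  most three.  Thus a strongly fractal class need not have unbounded
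  branch-width, and three is the least possible bound.
\end{abstract}

\maketitle

\section{Introduction}

For a minor-closed class $\cM$ of matroids, let $m_n(\cM)$ and
$x_n(\cM)$ count, up to isomorphism, the $n$-element members of $\cM$
and the $n$-element excluded minors for $\cM$.  Following Mayhew,
Newman, and Whittle \cite{fractal}, we call $\cM$ \emph{strongly
  fractal} if
$$\lim_{n\to\infty}\frac{x_n(\cM)}{m_n(\cM)+x_n(\cM)}=1.$$
Having shown earlier that every matroid representable over an infinite
field $K$ is a minor of an excluded minor for $K$-representability
\cite{real}, they conjectured that the class of $K$-representable
matroids is strongly fractal.

Two families of examples appear in \cite{fractal}.  For $k\geq 3$, the
sparse paving matroids with at most $k$ circuit-hyperplanes form a
strongly fractal class.  It contains all uniform matroids, so its
branch-width is unbounded.  For $k\geq 5$, the minors of spikes with
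at most $k$ circuit-hyperplanes form a class of bounded branch-width
for which the ratio above tends to $1$ along even $n$.  That class is
not strongly fractal, since it has only finitely many excluded minors
of odd size.  The problem that we settle is whether every strongly
fractal class has unbounded branch-width.  (We recall an affirmative
answer being conjectured in \cite{fractal}; that attribution is from
memory.)

The answer is negative, and the examples are familiar classes.  Let
$K$ be a field and let $G$ be a subgroup of $K^*$.  Write
$b_1,b_2,\ldots$ for the standard basis vectors.  A \emph{$G$-frame
  matrix} is a matrix over $K$ in which each column is
\begin{enumerate}
\item zero,
\item some $b_u$, or
\item some $b_u-gb_v$, with $u\ne v$ and $g\in G$.
\end{enumerate}
Let $\cF(G)$ be the class of matroids that are represented by such
matrices; its simple members are the restrictions of the Dowling
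geometries over $G$.  Let $\cF_w(G)$ consist of the members of
$\cF(G)$ of branch-width at most $w$.  We show that if $G$ is infinite
and $\cM$ is any minor-closed class between $\cF_3(G)$ and $\cF(K^*)$,
then
$$m_n(\cM)=2^{(3/8+o(1))n^2}
\qquad\text{and}\qquad x_n(\cM)\geq 3^{(1/3-o(1))n^2}.$$
Since $\frac13\log_2 3>\frac12>\frac38$, all of these classes are
strongly fractal.  Combined with known results on finite fields, this
shows that a field $K$ is infinite exactly when some class of
$K$-representable matroids of bounded branch-width is strongly
fractal.  We do not prove the conjecture for the class of all
$K$-representable matroids.

DeVos, Funk, and Pivotto \cite{DFP} proved that $\cF(G)$ has
infinitely many excluded minors when $G$ is infinite; our result shows
that they outnumber the members of the class at every large size.  As
in \cite{fractal}, the construction rests on the fact that a
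single-element minor retains only some of the circuit-hyperplanes.
Here the number of circuit-hyperplanes grows linearly with $n$, and we
control them by adapting Odlyzko's work \cite{Odlyzko} on spans of
random sign vectors.  The upper bound uses zero-patterns of
polynomials, as do the counts of representable matroids in
\cite{Nelson,RBG}, together with a bound on the number of cycles of
the kind given by Arman and Tsaturian \cite{AT}.

Section \ref{sec:background} collects the results that we quote.
Section \ref{sec:swirls} introduces the matroids among which we find
our excluded minors.  Section \ref{sec:random} gives the lower bounds
and Section \ref{sec:count} the upper bound.  These are combined in
Section \ref{sec:main} to prove the main result, Theorem
\ref{thm:main}.

\section{Background}\label{sec:background}

Our terminology follows Oxley \cite{Oxley}, and logarithms are to base
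$2$.

For a matroid $M$ on $E$, let $\lambda(X)=r(X)+r(E-X)-r(M)$.  The
\emph{branch-width} of $M$ is at most $w$ if $E$ is the set of leaves
of a cubic tree in which each edge splits $E$ into sets $X$ and $E-X$
with $\lambda(X)\leq w-1$.  Branch-width does not increase under
minors.  Apart from trivial small cases, a single-element extension
raises it by at most one.  Matroids of branch-width at most two are
graphic.  See \cite[Section 14.2]{Oxley} for these facts.

The class $\cF(G)$ is minor-closed.  Indeed, contracting the column
$b_u$ amounts to setting $b_u=0$, and contracting $b_u-gb_v$ amounts
to setting $b_u=gb_v$; in both cases, scaling the columns gives a
$G$-frame matrix.  Hence $\cF_w(G)$ is also minor-closed.

The \emph{graph} of a $G$-frame matrix has the rows as its vertices
and, for each column $b_u-gb_v$, an edge from $u$ to $v$ with
\emph{gain} $g$.  A cycle is \emph{balanced} if the product of the
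gains of its forward edges equals that of its backward edges.  By
solving for the row vectors that annihilate a set $X$ of columns, we
get
\begin{equation}\label{eq:rank}
  r(X)=|V(X)|-b(X).
\end{equation}
Here $V(X)$ is the set of rows in which some column of $X$ is nonzero,
and $b(X)$ counts the components of the graph formed by $X$ on $V(X)$
that have no unbalanced cycle and no vertex $u$ for which $b_u$ is a
column in $X$.

The same formula defines a matroid in a more general setting.  The
next result is due to Zaslavsky \cite{Zaslavsky}.

\begin{thm}\label{thm:biased}
  Let $\cC$ be a set of cycles of a graph $H$ such that no theta
  subgraph contains exactly two members of $\cC$.  For
  $X\subseteq E(H)$, let $V(X)$ be the set of ends of the edges in
  $X$, and let $b(X)$ count the components of $(V(X),X)$ all of whose
  cycles are in $\cC$.  Then \eqref{eq:rank} is the rank function of a
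  matroid on $E(H)$.
\end{thm}

A \emph{zero-pattern} of polynomials $f_1,\ldots,f_N$ in $s$ variables
over $K$ is a set of the form $\{i : f_i(z)=0\}$ with $z\in K^s$.  We
use the following bound of R\'onyai, Babai, and Ganapathy \cite{RBG}.

\begin{thm}\label{thm:patterns}
  Over any field, $N$ polynomials of degree at most $d$ in $s$
  variables have at most $\binom{Nd+s}{s}\leq(Nd+1)^s$ zero-patterns.
\end{thm}

We also use Erd\H{o}s's form of the Littlewood--Offord inequality
\cite{Erdos}.

\begin{thm}\label{thm:LO}
  Let $c_1,\ldots,c_m$ be nonzero real numbers and let $z$ be real.
  The number of sets $I\subseteq\{1,\ldots,m\}$ with
  $\sum_{i\in I}c_i=z$ is at most
  $\binom{m}{\lfloor m/2\rfloor}\leq 2^m/\sqrt{m+1}$.
\end{thm}

The last result of this section is a known consequence of two theorems
on finite fields.  We need it only to show that our main result is
sharp.

\begin{lemma}\label{lem:finite}
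  If $K$ is finite, then every minor-closed class of $K$-representable
  matroids of bounded branch-width has only finitely many excluded
  minors.
\end{lemma}

\begin{proof}
  The excluded minors have bounded branch-width.  Those that are
  $K$-representable form an antichain, and Geelen, Gerards, and
  Whittle \cite{GGW} proved that an antichain of $K$-representable
  matroids of bounded branch-width is finite.  The others are excluded
  minors for $K$-representability, and Geelen and Whittle \cite{GW}
  proved that only finitely many of those have any given branch-width.
\end{proof}

\section{Swirls and their single-element minors}\label{sec:swirls}

Let $t\geq4$, and let $E$ be the disjoint union of sets
$L_1,\ldots,L_t$, called \emph{legs}, each having two, three, or four
elements.  Set $n=|E|$, so $2t\leq n\leq 4t$.  Let $H$ be the graph on
the vertices $1,\ldots,t$ in which the elements of $L_j$ are parallel
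edges joining $j$ and $j+1$, with indices read modulo $t$.  A
\emph{transversal} is a subset of $E$ that has exactly one element in
each leg.  The cycles of $H$ are the transversals and the two-element
subsets of legs.

A \emph{code} is a set $\cC$ of transversals, any two of which differ
in at least two legs.  A theta subgraph on $t$ vertices has $t+1$
edges, so it cannot contain two members of a code.  Thus Theorem
\ref{thm:biased} gives a matroid $S(\cC)$ of rank $t$ on $E$, which we
call a \emph{swirl}.  (The name is usually reserved for legs of size
two.)

If $X$ properly contains a transversal, then $(V(X),X)$ is connected
and has a two-edge cycle.  It follows that
\begin{equation}\label{eq:swirl}
  r_{S(\cC)}(X)=
  \begin{cases}
    r_{S(\emptyset)}(X)-1, & \text{if } X\in\cC,\\
    r_{S(\emptyset)}(X), & \text{otherwise.}
  \end{cases}
\end{equation}
In particular, different codes give different matroids on $E$.  For
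$e\in E$, set
$$\cC_e^+=\{T\in\cC : e\in T\}\qquad\text{and}\qquad
\cC_e^-=\{T\in\cC : e\notin T\}.$$

\begin{lemma}\label{lem:minors}
  Each swirl $S(\cC)$ has branch-width at most three.  For all
  $e\in E$,
  $$S(\cC)\del e=S(\cC_e^-)\del e\qquad\text{and}\qquad
  S(\cC)/e=S(\cC_e^+)/e.$$
\end{lemma}

\begin{proof}
  By \eqref{eq:rank}, we have $\lambda(X)\leq|V(X)\cap V(E-X)|$.  This
  is at most two when $X$ is a subset of a leg or has the form
  $L_1\cup\cdots\cup L_j$.  Take a rooted binary tree on each leg,
  merge these trees one at a time in the order $L_1,\ldots,L_t$, and
  suppress the final root.  Each edge of the resulting cubic tree
  splits off a set of one of these two kinds, which proves the first
  assertion.

  The deletion of $e$ is determined by the ranks of the sets that
  avoid $e$, and the contraction by the ranks of the sets that contain
  $e$.  So the second assertion follows from \eqref{eq:swirl}.
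\end{proof}

Write $\one_X\in\mathbb{Q}^E$ for the indicator vector of $X$.  We say
that a set $\cC$ of transversals is \emph{closed} if the span of
$\{\one_T : T\in\cC\}$ contains
\begin{itemize}
\item[(C1)] no vector $\one_{\{e\}}-\one_{\{f\}}$ with $e$ and $f$
  distinct elements of one leg, and
\item[(C2)] no vector $\one_T$ with $T$ a transversal not in $\cC$.
\end{itemize}
By (C1), a closed set is a code.

\begin{lemma}\label{lem:closed}
  If $\cC$ is closed and $G$ is an infinite subgroup of $K^*$, then
  $S(\cC)\in\cF_3(G)$.
\end{lemma}

\begin{proof}
  A vector space over $\mathbb{Q}$ is not a finite union of proper
  subspaces.  So some $a\in\mathbb{Z}^E$ is orthogonal to $\one_T$ for
  all $T\in\cC$, but to none of the vectors listed in (C1) and (C2).
  Since $G$ is infinite and $K$ is a field, there is an $\omega\in G$
  such that $\omega^{a\cdot v}\ne1$ for each of those finitely many
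  vectors $v$.

  Represent $e\in L_j$ by $b_j-\omega^{a_e}b_{j+1}$.  This gives a
  $G$-frame matrix with graph $H$ whose balanced cycles are exactly
  the members of $\cC$.  By \eqref{eq:rank}, it represents $S(\cC)$.
  Lemma \ref{lem:minors} gives the bound on branch-width.
\end{proof}

The next lemma lets us pass from frame matrices to arbitrary
representations.

\begin{lemma}\label{lem:joints}
  A swirl that is representable over $K$ is in $\cF(K^*)$.
\end{lemma}

\begin{proof}
  Take a representation in $K^t$ and let $W_j$ be the span of $L_j$.
  By \eqref{eq:rank}, the spaces $W_j$, $W_{j-1}+W_j$, and
  $W_{j-1}+W_{j+1}$ have dimensions $2$, $3$, and $4$.  Thus
  $W_{j-1}\cap W_j$ is spanned by a nonzero vector $p_j$.  The vectors
  $p_j$ and $p_{j+1}$ are independent since $W_{j-1}\cap W_{j+1}=0$,
  so they span $W_j$.  Hence $p_1,\ldots,p_t$ is a basis of $K^t$, and
  each element has at most two nonzero coordinates in this basis.
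  Scaling the columns gives a $K^*$-frame matrix.
\end{proof}

\section{Random codes}\label{sec:random}

The indicator vectors of all transversals span a space of dimension
$n-t+1$.  We show that a random set of somewhat fewer transversals is
closed.  Since we will apply this to $\cC_e^+$ and $\cC_e^-$, we allow
the choices in one leg to be fixed in advance.

\begin{lemma}\label{lem:random}
  Let $0<\delta<1$, let $n$ be sufficiently large in terms of
  $\delta$, and let $k\leq(1-\delta)(n-t)$.  Let $T_1,\ldots,T_k$ be
  transversals whose elements in one leg $L$ are prescribed, and whose
  elements in the other legs are chosen uniformly and independently.
  With probability at least $1-n^{-2}$, these transversals are
  distinct and form a closed set.
\end{lemma}

\begin{proof}
  Fix an integer $k_0$ with $(2/k_0)^{\delta/12}\leq 1/8$.  Call an
  event \emph{likely} if it fails with probability $O(2^{-\gamma t})$,
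  where $\gamma>0$ and the implied constant depend only on $\delta$.
  We first show the following.

  \begin{sublemma}\label{indep}
    Fix a set $Q$ of at most $\delta t/6+2$ legs with $L\in Q$.  It is
    likely that the restrictions of $\one_{T_1},\ldots,\one_{T_k}$ to
    the legs outside $Q$ are linearly independent.
  \end{sublemma}

  Condition on $T_1,\ldots,T_{i-1}$, and let $U$ be the span of their
  restrictions.  There is a set $D$ of $\dim U<k$ coordinates such
  that projection onto $D$ is injective on $U$.  Let $u$ be the number
  of legs outside $Q$ that have at least two elements not in $D$.
  Every other leg $L_j$ outside $Q$ has at least $|L_j|-1$ elements in
  $D$, so
  $$n-t-3|Q|-3u\leq|D|<k\leq n-t-\delta t.$$
  Thus $u>\delta t/6-2$.  For each possible value of $T_i\cap D$, at
  most one restriction of $\one_{T_i}$ lies in $U$.  The probability
  that the restriction lies in $U$ is therefore at most
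  $$\prod_{L_j\notin Q}\frac{\min\{|L_j\cap D|+1,\,|L_j|\}}{|L_j|}
  \leq(3/4)^u.$$
  Summing over $i$ proves \ref{indep}.

  \begin{sublemma}\label{private}
    It is likely that, whenever $I\subseteq\{1,\ldots,k\}$ has at most
    $k_0$ elements and $i\in I$, some element of $T_i$ is in no $T_h$
    with $h\in I-\{i\}$.
  \end{sublemma}

  There are at most $(n+1)^{k_0}$ pairs $(I,i)$.  For a given pair,
  each leg other than $L$ independently supplies such an element with
  probability at least $2^{-k_0}$.  So the assertion fails with
  probability at most $(n+1)^{k_0}(1-2^{-k_0})^{t-1}$, and
  \ref{private} follows.

  \begin{sublemma}\label{long}
    It is likely that no combination $\sum_i c_i\one_{T_i}$ with more
    than $k_0$ nonzero coefficients is the indicator vector of a
    transversal.
  \end{sublemma}

  Reserve a set $R$ of $\lfloor\delta t/6\rfloor$ legs other than $L$,
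  and condition on all choices in the legs outside $R$.  By
  \ref{indep}, we may assume that the restrictions to the legs outside
  $R\cup\{L\}$ are independent.  So, for each transversal $T$, there
  is at most one vector $c$ for which
  \begin{equation}\label{eq:comb}
    \sum_i c_i\one_{T_i}=\one_T
  \end{equation}
  holds on those legs.  This vector does not depend on the choices in
  $R$.  Suppose that it exists and has $s>k_0$ nonzero entries.

  Take distinct elements $e$ and $f$ of a leg in $R$.  Let $J$ be the
  set of indices $i$ such that $c_i\ne0$ and $T_i$ contains $e$ or
  $f$.  Given $J$, the set $\{i\in J : e\in T_i\}$ is a uniformly
  random subset of $J$.  By Theorem \ref{thm:LO}, the conditional
  probability that \eqref{eq:comb} holds at $e$ is at most
  $(|J|+1)^{-1/2}$.  Now $|J|$ is binomial with $s$ trials and success
  probability $p\geq1/2$, so
  $$\mathbb{E}\,\frac{1}{|J|+1}=\frac{1-(1-p)^{s+1}}{(s+1)p}
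  \leq\frac{2}{k_0}.$$
  By the Cauchy--Schwarz inequality, \eqref{eq:comb} holds at $e$ with
  probability at most $(2/k_0)^{1/2}$.  The legs in $R$ are
  independent and there are at most $4^t$ choices of $T$.  The total
  probability is thus at most $4^t(2/k_0)^{|R|/2}=O(2^{-t})$, which
  proves \ref{long}.

  For large $n$, with probability at least $1-n^{-2}$, the events in
  \ref{private} and \ref{long} occur, as does the event in \ref{indep}
  for each of the sets $Q=\{L,L_j\}$.  Assume this.  By \ref{indep},
  the transversals are distinct and no nonzero vector in their span is
  supported on a single leg, so (C1) holds.

  Now suppose that \eqref{eq:comb} holds for a transversal $T$, and
  let $I=\{i : c_i\ne0\}$.  By \ref{long}, $|I|\leq k_0$.  By
  \ref{private}, each $c_i$ with $i\in I$ is a coordinate of $\one_T$,
  and so equals $1$.  Summing \eqref{eq:comb} over one leg gives
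  $\sum_i c_i=1$.  Hence $|I|=1$, so $T$ is one of the $T_i$, and (C2)
  holds.
\end{proof}

Legs of size four give many members of $\cF_3(G)$.

\begin{lemma}\label{lem:members}
  If $G$ is an infinite subgroup of $K^*$, then
  $m_n(\cF_3(G))\geq2^{(3/8-o(1))n^2}$.
\end{lemma}

\begin{proof}
  For large $n$, partition $E$ into legs of size four and at most
  three legs of size three.  Then $n-t=3n/4-O(1)$, and the number of
  transversals is $W=2^{n/2-O(1)}$.  Fix $\delta\in(0,1)$ and let
  $k=\lfloor(1-\delta)(n-t)\rfloor$.  By Lemma \ref{lem:random},
  applied to each way of making the choices in one leg, there are at
  least $W^k/(2\,k!)$ closed sets of size $k$.  Their swirls are
  distinct, and are in $\cF_3(G)$ by Lemma \ref{lem:closed}.  An
  isomorphism class contains at most $n!$ matroids on $E$, so
  $$\log m_n(\cF_3(G))\geq\tfrac38(1-\delta)n^2-O(n\log n).$$
  The result follows since $\delta$ is arbitrary.
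\end{proof}

With legs of size three, a single-element minor retains at most about
two thirds of a random code, while $n-t$ is about $2n/3$.  So a code
can have nearly $n$ members and still have all of the sets $\cC_e^+$
and $\cC_e^-$ closed.  Adding one or two legs of size two does not
affect this, which is why the next lemma has no congruence condition
on $n$.

\begin{lemma}\label{lem:near}
  Let $G$ be an infinite subgroup of $K^*$.  Up to isomorphism, there
  are at least $3^{(1/3-o(1))n^2}$ swirls on $n$ elements all of whose
  proper minors are in $\cF_3(G)$.
\end{lemma}

\begin{proof}
  For large $n$, partition $E$ into legs of size three and at most two
  legs of size two.  Then $n-t\geq2n/3-1$, and the number of
  transversals is $W=3^{n/3-O(1)}$.  Fix $\delta\in(0,1/2)$, let
  $\ell=\lfloor(1-2\delta)n\rfloor$, and choose transversals
  $T_1,\ldots,T_\ell$ uniformly and independently.  Let
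  $\cC=\{T_1,\ldots,T_\ell\}$.  Two given terms differ in at most one
  leg with probability at most $n/W$.  So, with probability $1-o(1)$,
  the set $\cC$ is a code with $\ell$ members.

  Fix $e\in E$, and let $I$ be either $\{i : e\in T_i\}$ or
  $\{i : e\notin T_i\}$.  Then $|I|$ is binomial with mean at most
  $\frac23(1-2\delta)n$.  By the Chernoff bound,
  $|I|\leq(1-\delta)(n-t)$ with probability at least $1-n^{-2}$.  The
  set $I$ is determined by the choices in the leg that contains $e$.
  Conditioning on those choices and applying Lemma \ref{lem:random},
  we see that $\{T_i : i\in I\}$ is closed with probability at least
  $1-2n^{-2}$.  There are $2n$ such sets, so with probability $1-o(1)$
  all of the sets $\cC_e^+$ and $\cC_e^-$ are closed.

  When both events occur, Lemmas \ref{lem:minors} and \ref{lem:closed}
  show that every single-element deletion and contraction of $S(\cC)$
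  is in $\cF_3(G)$, and hence so is every proper minor.  We obtain at
  least $W^\ell/(2\,\ell!)$ such codes, and so at least
  $$\frac{W^\ell}{2\,\ell!\,n!}=3^{(1-2\delta)n^2/3-O(n\log n)}$$
  isomorphism classes.  Again, $\delta$ is arbitrary.
\end{proof}

\section{The number of matroids with frame representations}
\label{sec:count}

The upper bound comes from a trade-off.  A graph with a large spanning
forest may have many cycles, but it has few gains that cannot be
scaled away.  We begin with the cycles.

\begin{lemma}\label{lem:cycles}
  Consider a loopless graph, possibly with parallel edges, that has
  $v$ vertices, $m$ edges, and $\rho$ edges in a maximal forest.  It
  has at most $vm\,2^{(m+2\rho)/3}$ cycles.
\end{lemma}

\begin{proof}
  Every positive integer $d$ satisfies $d^3\leq2^{d+2}$.  This is
  checked directly for $d\leq4$, and follows by induction for larger
  $d$ since $(5/4)^3<2$.

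  Fix a vertex $u$.  Grow a random path from $u$ by repeatedly
  choosing, uniformly, an edge from the current vertex to an unvisited
  vertex, and stop when there is no such edge.  Consider an outcome
  with $j$ edges, and let $d_i$ be the number of edges that were
  available at step $i$.  We have $j\leq\rho$.  No edge is available
  at two steps, so $d_1+\cdots+d_j\leq m$.  The probability of this
  outcome is the reciprocal of
  $$d_1d_2\cdots d_j\leq\prod_{i=1}^j2^{(d_i+2)/3}
  \leq2^{(m+2\rho)/3}.$$
  Hence there are at most $2^{(m+2\rho)/3}$ outcomes.  A cycle through
  $u$ consists of an initial segment of some outcome together with an
  edge back to $u$, and it is determined by that outcome and that
  edge.  Summing over $u$ gives the bound.
\end{proof}

\begin{lemma}\label{lem:upper}
  For every field $K$, we have
  $m_n(\cF(K^*))\leq2^{3n^2/8+O(n\log n)}$.
\end{lemma}

\begin{proof}
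  It suffices to consider $K^*$-frame matrices with $n$ columns and
  $2n$ rows.  The \emph{shape} of such a matrix records everything
  except the gains, so there are at most $(4n^2+1)^n$ shapes.  Fix a
  shape.  Suppose that its graph has $m\leq n$ edges, and fix a
  maximal forest, say with $\rho$ edges.  By scaling rows and columns,
  we may assume that the edges of the forest have gain $1$.  Regard
  the remaining $m-\rho$ gains as variables.

  A cycle is balanced exactly when a certain polynomial of degree at
  most $n$ in these variables vanishes, namely, the product of its
  forward gains minus the product of its backward gains.  By
  \eqref{eq:rank}, the shape and the zero-pattern of these polynomials
  determine the matroid.  By Lemma \ref{lem:cycles}, there are at most
  $2n^2\,2^{(m+2\rho)/3}$ polynomials.  By Theorem \ref{thm:patterns},
  the logarithm of the number of zero-patterns is at most
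  $$\frac{(m-\rho)(m+2\rho)}{3}+O(n\log n)
  =\frac{3m^2}{8}-\frac{(m-4\rho)^2}{24}+O(n\log n).$$
  Summing over the shapes completes the proof.
\end{proof}

\section{Proof of the main result}\label{sec:main}

It remains to compare the counts.

\begin{thm}\label{thm:main}
  Let $K$ be a field, let $G$ be an infinite subgroup of $K^*$, and
  let $\cM$ be a minor-closed class with
  $\cF_3(G)\subseteq\cM\subseteq\cF(K^*)$.  Then
  $m_n(\cM)=2^{(3/8+o(1))n^2}$.  Up to isomorphism, at least
  $3^{(1/3-o(1))n^2}$ matroids on $n$ elements have branch-width three
  and are excluded minors both for $\cM$ and for $K$-representability.
  In particular, $\cM$ is strongly fractal.
\end{thm}

\begin{proof}
  The estimate for $m_n(\cM)$ follows from Lemmas \ref{lem:members}
  and \ref{lem:upper}.

  Take the swirls given by Lemma \ref{lem:near} and discard those that
  are in $\cF(K^*)$.  Since $\frac13\log3>\frac38$, Lemma
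  \ref{lem:upper} shows that the number of isomorphism classes that
  remain is at least
  $$3^{(1/3-o(1))n^2}-2^{(3/8+o(1))n^2}=3^{(1/3-o(1))n^2}.$$
  Let $N$ be a remaining swirl.  It is not in $\cM$, and by Lemma
  \ref{lem:joints} it is not $K$-representable.  Its proper minors are
  in $\cF_3(G)$, so they are in $\cM$ and are $K$-representable.  Thus
  $N$ is an excluded minor for both classes.  Its branch-width is at
  most three by Lemma \ref{lem:minors}, and is more than two since $N$
  is not graphic.

  The two estimates give $m_n(\cM)/x_n(\cM)\to0$, so $\cM$ is strongly
  fractal.
\end{proof}

The theorem applies to $\cF(G)$ and to $\cF_w(G)$ for every $w\geq3$.
We close by showing that neither the bound on branch-width nor the
hypothesis on the field can be improved.

\begin{cor}
  Let $w$ be a positive integer and let $K$ be a field.
  \begin{enumerate}
  \item There is a strongly fractal class of matroids of branch-width
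    at most $w$ if and only if $w\geq3$.
  \item There is such a class consisting of $K$-representable matroids
    if and only if $w\geq3$ and $K$ is infinite.
  \end{enumerate}
\end{cor}

\begin{proof}
  If $w\geq3$ and $K$ is infinite, then $\cF_3(K^*)$ is such a class
  by Theorem \ref{thm:main}.  If $K$ is finite, then Lemma
  \ref{lem:finite} rules out a class as in (2).  Matroids of
  branch-width at most two are graphic, and hence binary, so the same
  lemma rules out $w\leq2$ in both parts.
\end{proof}

\end{document}
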